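\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm, fullpage, hyperref}

\newcommand{\kernl}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{{\mathrm d}}
\newcommand{\lm}{\mathbf{x}}
\DeclareMathOperator{\grad}{grad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Geodesic completeness for landmark space via the eikonal equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
    Habermann, Preston and Sommer showed that a landmark space with radial cometric kernel $\kernl$ is geodesically complete exactly when $(\kernl(0)-\kernl(r))^{-1/2}$ fails to be integrable at zero. We give a short proof in which both implications come from one fact: after a reparametrization, the distance between two landmarks has a gradient of unit length. The integrability criterion decides whether this function is bounded below. If it is, its gradient lines are geodesics that end in finite time, and if it is not, no geodesic can reach a collision. The argument needs neither Hamilton's equations nor the Hopf--Rinow theorem. It also determines the shortest lifetime of a geodesic from a given configuration, and it applies to matrix-valued kernels.
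\end{abstract}

\section{Introduction}

A common way to describe a shape is to mark finitely many points on it. In diffeomorphic shape analysis, such landmarks are moved by deformations of the surrounding space, and a right-invariant metric on the deformations induces a Riemannian metric on the configurations, see~\cite{JM,Younes}. Shapes are then compared along geodesics, so one wants to know when these exist for all times.

Fix $n\geq 2$ and $d\geq 1$. The landmark space is the open set
\begin{displaymath}
    M=\{\lm=(x_1,\dots,x_n)\in(\R^d)^n : x_i\neq x_j\text{ whenever }i\neq j\}.
\end{displaymath}
Its metric $g$ is specified through the norm of a covector $\alpha=(\alpha_1,\dots,\alpha_n)\in(\R^d)^n$ at $\lm$, namely
\begin{equation}\label{eq:cometric}
    |\alpha|_g^2=\sum_{i,j=1}^n\kernl(\|x_i-x_j\|)\langle\alpha_i,\alpha_j\rangle,
\end{equation}
where $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are Euclidean. Our standing assumptions are that $\kernl\colon[0,\infty)\to\R$ is smooth on $(0,\infty)$ and that the form~\eqref{eq:cometric} is positive definite at every $\lm\in M$. They make $g$ a smooth Riemannian metric.

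\medskip

Bauer, Bruveris and Michor~\cite[Theorem~9.8]{BBM} obtained geodesic completeness for sufficiently regular kernels by lifting geodesics to a group of diffeomorphisms. The exact condition was found in~\cite[Theorem~2]{HPS}.

\begin{theorem}[Habermann--Preston--Sommer~\cite{HPS}]\label{thm:main}
    For all $n\geq 2$ and $d\geq 1$, geodesic completeness of $(M,g)$ is equivalent to
    \begin{equation}\label{eq:criterion}
        \int_0^a\frac{\db r}{\sqrt{\kernl(0)-\kernl(r)}}=\infty\quad\text{for every }a>0.
    \end{equation}
\end{theorem}

The proof in~\cite{HPS} uses a different method for each implication. For incompleteness, Hamilton's equations are reduced first to two landmarks and then to a scalar equation, by means of the persistence of zero momenta, symmetric initial data, and conservation of momentum and energy. For completeness, two length estimates are combined with a lemma on metric completeness and the Hopf--Rinow theorem.

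In this note, we derive both implications from a function $h_{ij}$ of $\|x_i-x_j\|$ that solves the eikonal equation $|\grad h_{ij}|_g=1$. As in~\cite{HPS}, we state them separately.

\begin{proposition}[Incompleteness]\label{propn:incomplete}
    If~\eqref{eq:criterion} fails, then some geodesic of $(M,g)$ cannot be continued to all times.
\end{proposition}

Here $h_{12}$ is bounded below, yet it decreases at unit rate along its downward gradient lines, which are geodesics.

\begin{proposition}[Completeness]\label{propn:complete}
    If~\eqref{eq:criterion} holds, then every geodesic of $(M,g)$ can be continued to all times.
\end{proposition}

Here $h_{ij}$ tends to $-\infty$ as $x_i$ and $x_j$ collide, yet it changes at a bounded rate along each geodesic.

\medskip

The ingredients have the following origins. The identity~\eqref{eq:key} below appears in~\cite[Section~4]{HPS}, where it is used for completeness only. It yields bounds on geodesic balls in~\cite[Section~3]{HS}, and in~\cite[Section~3]{HNS} the pairwise distances are reparametrized so as to have bounded gradient. Our proof of Proposition~\ref{propn:complete} is a condensed form of these estimates, and it follows the principle of Gordon~\cite{Gordon} that a proper function with bounded gradient forces completeness. It is classical that a unit gradient field has geodesic flow lines, see~\cite{Sakai} for a study of such fields. What we add is the observation that~\eqref{eq:key}, being an equality, also gives Proposition~\ref{propn:incomplete}. This recovers the head-on geodesics of~\cite[Section~3]{HPS} and replaces the entire Hamiltonian analysis. No result from the works just mentioned is assumed below.

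\subsection{Paper outline}
Section~\ref{sec:eikonal} constructs the functions $h_{ij}$ and recalls the one fact about differential equations that we need. Sections~\ref{sec:incomplete} and~\ref{sec:complete} prove Propositions~\ref{propn:incomplete} and~\ref{propn:complete}, and with them Theorem~\ref{thm:main}. Section~\ref{sec:further} records two further consequences of the argument.

\section{Eikonal equation on landmark space}\label{sec:eikonal}

For $i\neq j$, set $r_{ij}(\lm)=\|x_i-x_j\|$ and $e=(x_i-x_j)/r_{ij}$. The covector $\db r_{ij}$ has entry $e$ in position $i$, entry $-e$ in position $j$, and zeros elsewhere. Hence~\eqref{eq:cometric} gives
\begin{equation}\label{eq:key}
    |\db r_{ij}|_g^2=2\left(\kernl(0)-\kernl(r_{ij})\right).
\end{equation}
Since $\db r_{ij}\neq 0$ and $r_{ij}$ takes every positive value, we have $\kernl(0)>\kernl(r)$ for all $r>0$. We may therefore define smooth functions $F\colon(0,\infty)\to\R$ and $h_{ij}\colon M\to\R$ by
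\begin{displaymath}
    F(r)=\int_1^r\frac{\db s}{\sqrt{2(\kernl(0)-\kernl(s))}}
    \quad\text{and}\quad
    h_{ij}=F\circ r_{ij}.
\end{displaymath}
The function $F$ is strictly increasing, and~\eqref{eq:criterion} says precisely that its limit $F(0+)$ at zero is $-\infty$.

\begin{lemma}[Constant gradient norms]\label{lem:eikonal}
    We have $|\grad h_{ij}|_g=1$ for all $i\neq j$, and each Euclidean coordinate function on $M\subset\R^{nd}$ has a gradient of norm $\sqrt{\kernl(0)}$.
\end{lemma}
\begin{proof}
    By~\eqref{eq:key}, $|\db h_{ij}|_g=F'(r_{ij})\,|\db r_{ij}|_g=1$. The differential of a coordinate function has a single non-zero entry, which is a unit vector, so its squared norm~\eqref{eq:cometric} is $\kernl(0)$.
\end{proof}

We also use the standard continuation principle for ordinary differential equations, see~\cite[Lemma~9.19]{Lee}.

\begin{lemma}[Escape lemma]\label{lem:escape}
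    An integral curve of a smooth vector field on a manifold that is defined on $[0,T)$ with $T<\infty$, and that stays in a compact set, continues as an integral curve beyond time $T$.
\end{lemma}

\section{Incomplete landmark space}\label{sec:incomplete}

We follow the steepest descent of $h_{12}$.

\begin{proof}[Proof of Proposition~\ref{propn:incomplete}]
    Let $X=-\grad h_{12}$, and let $\gamma\colon[0,T)\to M$ be an integral curve of $X$ with $T$ maximal. The Hessian of $h_{12}$ is symmetric and $|X|_g=1$, so the Levi-Civita connection satisfies, for every vector field $Y$,
    \begin{displaymath}
        g(\nabla_XX,Y)=g(\nabla_YX,X)=\tfrac12\,Y\big(|X|_g^2\big)=0.
    \end{displaymath}
    Thus $\gamma$ is a unit-speed geodesic. Since $(h_{12}\circ\gamma)'=-|X|_g^2=-1$ and $h_{12}>F(0+)$ on $M$, we have
    \begin{equation}\label{eq:lifetime}
        T\leq h_{12}(\gamma(0))-F(0+),
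    \end{equation}
    which is finite because~\eqref{eq:criterion} fails. By Lemma~\ref{lem:escape} and the maximality of $T$, no compact subset of $M$ contains $\gamma([0,T))$. So the geodesic $\gamma$ does not even have a continuous extension $[0,T]\to M$.
\end{proof}

\section{Complete landmark space}\label{sec:complete}

For the converse, we use Lemma~\ref{lem:eikonal} as a bound on rates of change.

\begin{proof}[Proof of Proposition~\ref{propn:complete}]
    After rescaling and reversing time, it suffices to continue a unit-speed geodesic $\gamma\colon[0,T)\to M$ with $T<\infty$ beyond $T$. Every smooth function $f$ satisfies $|(f\circ\gamma)'|\leq|\grad f|_g$, so by Lemma~\ref{lem:eikonal} all coordinates and all $h_{ij}$ are bounded along $\gamma$. As $F(0+)=-\infty$, a lower bound on $h_{ij}=F\circ r_{ij}$ keeps $r_{ij}$ away from zero. Hence, for some $R,\delta>0$, the curve $\gamma$ stays in the compact set
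    \begin{displaymath}
        A=\{\lm\in(\R^d)^n:\|x_i\|\leq R\text{ and }\|x_i-x_j\|\geq\delta\text{ for all }i\neq j\}\subset M.
    \end{displaymath}
    The velocity $\dot\gamma$ is an integral curve of the geodesic vector field on $TM$, and it stays in the compact set of unit vectors based in $A$. By Lemma~\ref{lem:escape}, it continues beyond $T$.
\end{proof}

This finishes the proof of Theorem~\ref{thm:main}. We have not used monotonicity of $\kernl$, nor connectedness of $M$, which fails for $d=1$.

\section{Lifetimes of geodesics and matrix-valued kernels}\label{sec:further}

The two proofs give matching bounds on the lifetime of a geodesic, by which we mean the supremum of the positive times to which it can be continued.

\begin{corollary}[Shortest lifetime]\label{cor:lifetime}
    Let $\lm\in M$ and $m=\min_{i\neq j}\|x_i-x_j\|$. The smallest lifetime among the unit-speed geodesics starting at $\lm$ equals
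    \begin{displaymath}
        \tau=\int_0^m\frac{\db r}{\sqrt{2(\kernl(0)-\kernl(r))}}\in(0,\infty].
    \end{displaymath}
\end{corollary}
\begin{proof}
    Note that $\tau=F(m)-F(0+)$. Along a unit-speed geodesic that starts at $\lm$ and is defined on $[0,T)$ with $T<\tau$, we have $h_{ij}\geq F(m)-T>F(0+)$. This keeps each $r_{ij}$ away from zero, so the geodesic continues beyond $T$ as in Section~\ref{sec:complete}. All lifetimes are thus at least $\tau$. If $\tau<\infty$, label the landmarks so that $r_{12}(\lm)=m$. By~\eqref{eq:lifetime}, the geodesic of Section~\ref{sec:incomplete} with $\gamma(0)=\lm$ then has lifetime at most $\tau$.
\end{proof}

\begin{remark}\label{rem:matrix}
    Micheli and Glaun\`es~\cite{MG} study the wider class of translation and rotation invariant kernels given by $K(x,x)=k_0I_d$ and, for $x\neq y$,
    \begin{displaymath}
        K(x,y)=k^{\parallel}(r)\,ee^\top+k^{\perp}(r)\,(I_d-ee^\top),
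        \qquad r=\|x-y\|,\quad e=\frac{x-y}{r}.
    \end{displaymath}
    Suppose that $k^\parallel$ and $k^\perp$ are smooth on $(0,\infty)$ and that $|\alpha|_g^2=\sum_{i,j}\langle\alpha_i,K(x_i,x_j)\alpha_j\rangle$ is positive definite on $M$. Then the differentials of the coordinates have squared norm $k_0$, and $|\db r_{ij}|_g^2=2(k_0-k^\parallel(r_{ij}))$. These are the only values of the cometric that we used. Theorem~\ref{thm:main} and Corollary~\ref{cor:lifetime} therefore hold for such kernels with $k_0-k^\parallel(r)$ in place of $\kernl(0)-\kernl(r)$. In particular, $k^\perp$ has no influence on completeness.
\end{remark}

\begin{thebibliography}{10}

\bibitem{BBM}
M.~Bauer, M.~Bruveris, and P.~W. Michor.
\newblock Overview of the geometries of shape spaces and diffeomorphism groups.
\newblock {\em Journal of Mathematical Imaging and Vision}, 50:60--97, 2014.

\bibitem{Gordon}
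W.~B. Gordon.
\newblock An analytical criterion for the completeness of Riemannian manifolds.
\newblock {\em Proceedings of the American Mathematical Society}, 37:221--225, 1973.

\bibitem{HNS}
K.~Habermann, M.~Nishino, and S.~Sommer.
\newblock Stochastic completeness for landmark shape spaces with induced metrics.
\newblock arXiv:2609.39845, 2026.

\bibitem{HPS}
K.~Habermann, S.~C. Preston, and S.~Sommer.
\newblock Characterization of geodesic completeness for landmark space.
\newblock arXiv:2503.10611, 2025.

\bibitem{HS}
K.~Habermann and S.~Sommer.
\newblock Stochastic completeness for landmark space.
\newblock arXiv:2606.02570, 2026.

\bibitem{JM}
S.~C. Joshi and M.~I. Miller.
\newblock Landmark matching via large deformation diffeomorphisms.
\newblock {\em IEEE Transactions on Image Processing}, 9(8):1357--1370, 2000.

\bibitem{Lee}
J.~M. Lee.
\newblock {\em Introduction to Smooth Manifolds}.
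\newblock Second edition, Graduate Texts in Mathematics 218, Springer, 2013.

\bibitem{MG}
M.~Micheli and J.~A. Glaun\`es.
\newblock Matrix-valued kernels for shape deformation analysis.
\newblock arXiv:1308.5739, 2013.

\bibitem{Sakai}
T.~Sakai.
\newblock On Riemannian manifolds admitting a function whose gradient is of constant norm.
\newblock {\em Kodai Mathematical Journal}, 19:39--51, 1996.

\bibitem{Younes}
L.~Younes.
\newblock {\em Shapes and Diffeomorphisms}.
\newblock Springer, 2010.

\end{thebibliography}

\end{document}
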